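\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title[Plane curves with many real cusps]{Folding maps and plane curves with many real cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa_\R(d)$ be the largest number of singular points of a real plane curve of degree $d$ whose singular points are all real ordinary cusps. A count of parameters suggests that $\kappa_\R(d)$ is about $d^2/4$, and Shustin reached this order by patchworking in the 1990s. We show that the count can be exceeded by a quadratic amount: $\kappa_\R(5m)\ge 7m^2-2m$ for every $m\ge1$. This raises the asymptotic lower bound for real cusps from $1/4$ to $7/25$. The curves are preimages of one explicit quintic under symmetric squares of Zolotarev's rational functions.
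\end{abstract}

\maketitle

\section{Introduction}

\textbf{Motivation.}
How many cusps can a plane algebraic curve of degree $d$ have? Here a \emph{cusp} is a singular point with local equation $\eta^2=\xi^3$. Let $\kappa_\C(d)$ be the maximum over complex curves with no other singular points. Curves of degree $d$ depend on $d(d+3)/2$ parameters and a cusp imposes two conditions, so one might expect $\kappa_\C(d)$ to be about $d^2/4$. Over $\C$ this expectation is known to be wrong. Hirano \cite{H92}, Kulikov \cite{K03} and Calabri--Paccagnan--Stagnaro \cite{CPS14} obtained the lower bounds $9/32$, $283/960$ and $2567/8640$ for $\limsup\kappa_\C(d)/d^2$. Langer \cite{L03} proved the upper bound $(125+\sqrt{73})/432<0.3092$.

We are concerned with the same question over $\R$. A curve is \emph{real} if it has a real equation, and a cusp of such a curve is \emph{real} if it lies in $\RP^2$. Let $\kappa_\R(d)$ be the largest number of singular points of a real curve of degree $d$ whose singular points in $\CP^2$ are all real cusps. There are real quintics with five real cusps \cite{G82}, and degrees $6$ to $8$ were studied by Itenberg--Shustin \cite{IS96}. For large $d$, the best lower bound known to us is Shustin's
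\begin{equation}\label{eq:shustin}
\kappa_\R(d)\ge\left\lfloor\frac{d^2-3d+4}{4}\right\rfloor,
\end{equation}
obtained by patchworking (see \cite{S93,S98} and the survey \cite{GS20}).

\textbf{Objective.}
We want to decide whether the coefficient $1/4$ in \eqref{eq:shustin} is the true one, that is, whether real cusps obey the parameter count asymptotically. Neither standard method answers this directly. If the family of curves with $\kappa$ cusps has the expected dimension at some curve, then $\kappa\le d(d+3)/4$. The complex constructions escape this bound by pulling a curve back under maps such as $(x:y:z)\mapsto(x^3:y^3:z^3)$. However, only one of the nine preimages of a general real point under this map is real.

\textbf{Results.}
The answer is negative. Our main result (Theorem \ref{thm:main}) is that
$$\kappa_\R(5m)\ge 7m^2-2m\qquad(m\ge1).$$
Together with Langer's bound, this gives
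$$\frac{7}{25}\le\limsup_{d\to\infty}\frac{\kappa_\R(d)}{d^2}\le\frac{125+\sqrt{73}}{432}.$$
We do not determine the exact value of the upper limit. If non-real nodes are permitted, we obtain $\frac7{25}d^2-O(d)$ real cusps in every degree $d$ (Corollary \ref{cor:all}).

The proof uses real endomorphisms of $\CP^2$ that are branched along a conic and at most four of its tangent lines, and for which prescribed real points outside the conic have only real preimages. A contact of order three with the branch curve then produces new real cusps. The second ingredient is a quintic with five real cusps and four such contacts.

Creating cusps from contacts with a branch curve is the classical method of \cite{H92,K03,CPS14}. Folding maps of affine Weyl groups \cite{HW88} were used to construct surfaces with many nodes by Chmutov \cite{C92}, and with many real nodes by Breske--Labs--van Straten \cite{BLS05}. Symmetric squares of rational functions are a familiar source of endomorphisms of $\CP^2$ in complex dynamics, where they are attributed to Ueda.

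\textbf{Organization of the paper.}
In Section \ref{sec:folding}, we recall Zolotarev's functions and define the folding maps. In Section \ref{sec:count}, we introduce admissible curves (Definition \ref{def:admissible}) and count the cusps of their preimages (Theorem \ref{thm:count}). In Section \ref{sec:quintic}, we exhibit an admissible quintic (Proposition \ref{prop:quintic}) and deduce the main result.

\section{Zolotarev functions and folding maps}\label{sec:folding}

Our reference for elliptic functions is \cite{A90}. By an \emph{arc} we mean a closed interval of positive length in the circle $\RP^1$. The functions in the next lemma go back to Zolotarev. We include a proof of the properties that we need.

\begin{lemma}\label{lem:zolotarev}
Let $I,J\subseteq\RP^1$ be disjoint arcs and let $m\ge1$. There is a real rational function $\varphi:\CP^1\to\CP^1$ of degree $m$ such that
\begin{enumerate}[(i)]
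\item every critical point of $\varphi$ has local degree $2$ and lies over an endpoint of $I$ or $J$;
\item $\varphi^{-1}(I\cup J)\subseteq\RP^1$;
\item the total number of critical points over the two endpoints of $I$ is $m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a real M\"obius transformation, we may assume that $I=[e_1,\infty]$ and $J=[e_3,e_2]$, where $e_3<e_2<e_1$ and $e_1+e_2+e_3=0$. There is a rectangular lattice $\Lambda=2\omega\Z+2i\omega'\Z$, with $\omega,\omega'>0$, whose Weierstrass function satisfies
$$\wp(\omega)=e_1,\qquad \wp(\omega+i\omega')=e_2,\qquad \wp(i\omega')=e_3.$$
It maps $[0,\omega]$ onto $I$ and $i\omega'+[0,\omega]$ onto $J$.

Let $\wp_m$ be the Weierstrass function of the sublattice $\Lambda_m:=2m\omega\Z+2i\omega'\Z$. The function $\wp$ is even and has order $2m$ as a $\Lambda_m$-elliptic function. Hence
$$\wp=\varphi\circ\wp_m$$
for a rational function $\varphi$ of degree $m$. Both $\wp$ and $\wp_m$ commute with complex conjugation, so $\varphi$ is real.

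The local degree of $\wp$ is $2$ on $\frac12\Lambda$ and $1$ elsewhere, and the same holds for $\wp_m$ and $\frac12\Lambda_m$. Thus the local degree of $\varphi$ at $\wp_m(z)$ is $2$ if $z\in\frac12\Lambda\setminus\frac12\Lambda_m$, and $1$ otherwise. This proves (i).

If $\wp(z)\in I\cup J$, then $\operatorname{Im}z\in\omega'\Z$. Hence $z-\bar z\in\Lambda_m$, and $\wp_m(z)\in\RP^1$. This proves (ii).

Finally, $\varphi^{-1}(\{e_1,\infty\})$ consists of the $m+1$ distinct points $\wp_m(j\omega)$ with $0\le j\le m$. For these $j$, we have $j\omega\in\frac12\Lambda_m$ exactly when $j=0$ or $j=m$. This proves (iii).
\end{proof}

We identify a point $(a:b:c)\in\CP^2$ with the unordered pair $\{u,v\}$ of roots in $\CP^1$ of the polynomial $aT^2-2bT+c$. The pairs $\{u,u\}$ form the conic
$$Q:=\{\Delta=0\},\qquad \Delta:=b^2-ac.$$
The pairs containing a fixed $u$ form the line $L_u$ tangent to $Q$ at $\{u,u\}$. In particular,
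$$L_0=\{c=0\},\qquad L_\infty=\{a=0\}.$$
We call $u$ and $v$ the \emph{roots} of the point. Both roots lie in $\RP^1$ if and only if the point is real and $\Delta\ge0$ there.

\begin{definition}\label{def:folding}
Let $\varphi$ be as in Lemma \ref{lem:zolotarev}. The \emph{folding map} of $\varphi$ is
$$\Phi:\CP^2\to\CP^2,\qquad \{s,t\}\mapsto\{\varphi(s),\varphi(t)\}.$$
\end{definition}

\begin{lemma}\label{lem:degree}
The map $\Phi$ is given by three real forms of degree $m$ with no common zero.
\end{lemma}

\begin{proof}
Write $\varphi=P/R$ with coprime real binary forms $P,R$ of degree $m$. Then
$$\Phi(\{s,t\})=\Big(R(s)R(t):\tfrac12\big(P(s)R(t)+R(s)P(t)\big):P(s)P(t)\Big).$$
Each entry is symmetric of bidegree $(m,m)$ in $(s,t)$, so it is a real form of degree $m$ in $a,b,c$. Up to constant factors, the entries are the coefficients of $(R(s)T-P(s))(R(t)T-P(t))$. This polynomial is never zero, so they have no common zero.
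\end{proof}

\section{Cusps of folded curves}\label{sec:count}

All curves are reduced. A plane curve whose singular points are all cusps is irreducible, because two components would meet at a point with more than one branch.

\begin{lemma}\label{lem:fold}
Let $C$ be a smooth germ at the origin of $\C^2$ that meets the line $\{\eta=0\}$ with multiplicity $k$. The pullback of its equation under $(\xi,\eta)\mapsto(\xi,\eta^2)$ defines a smooth germ if $k=1$, and a cusp if $k=3$.
\end{lemma}

\begin{proof}
If $k=1$, then $C$ is given by $\xi=h(\eta)$, and the pullback is $\xi=h(\eta^2)$. If $k=3$, then $C$ is given by $\eta=\xi^3h(\xi)$ with $h(0)\ne0$, and the pullback is $\eta^2=\xi^3h(\xi)$.
\end{proof}

\begin{definition}\label{def:admissible}
A real curve $C\subseteq\CP^2$ is \emph{admissible of type $(\kappa,\sigma,\lambda)$} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $C$ has exactly $\kappa$ singular points. Each of them is a real cusp at which $\Delta>0$ and $ac\ne0$.
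\item[(A2)] $C$ contains none of the points $\{0,0\}$, $\{0,\infty\}$, $\{\infty,\infty\}$.
\item[(A3)] Every intersection point of $C$ with $Q$, $L_0$ or $L_\infty$ has multiplicity $1$ or $3$. The points of multiplicity $3$ are real. There are $\sigma$ of them on $Q$, and $\lambda$ of them on each of $L_0$ and $L_\infty$.
\end{enumerate}
We call the points of multiplicity $3$ in (A3) the \emph{contact points} of $C$.
\end{definition}

\begin{theorem}\label{thm:count}
Let $C$ be an admissible curve of degree $e$ and type $(\kappa,\sigma,\lambda)$. For every $m\ge1$ there is a real irreducible curve of degree $em$ with exactly
\begin{equation}\label{eq:count}
\kappa m^2+\sigma\binom m2+\lambda m(m-1)
\end{equation}
singular points, all of which are real cusps.
\end{theorem}

\begin{proof}
We first choose the arcs. Let $S$ be the finite set of roots of the cusps and contact points of $C$. These points are real. They satisfy $\Delta\ge0$, by (A1) and because $\Delta=b^2$ on $L_0\cup L_\infty$. Hence $S\subseteq\RP^1$.

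The curve $C$ is irreducible, and it differs from $Q$, $L_0$ and $L_\infty$ by (A2). Thus it has finitely many common tangents with $Q$ and finitely many points on $Q\cup L_0\cup L_\infty$. Moreover, each point of the plane lies on at most two lines $L_g$. So all but finitely many $g\in\R$ have the following property:
\begin{itemize}
\item[($*$)] $L_g$ meets $C$ transversally, at smooth points outside $Q\cup L_0\cup L_\infty$.
\end{itemize}
Choose $g_1<g_2<0$ satisfying ($*$) so that $[g_1,g_2]$ contains all negative elements of $S$. For fixed $g_1$, the set $C\cap L_{g_1}$ is finite, so we may also require $\{g_1,g_2\}\notin C$. Set
$$I:=[0,\infty],\qquad J:=[g_1,g_2],\qquad B:=\{0,\infty,g_1,g_2\}.$$
By these choices and (A2), we have the following facts.
\begin{enumerate}
\item[Fact 1.] $S\subseteq I\cup J$.
\item[Fact 2.] No point of $C$ has both roots in $B$.
\end{enumerate}

Take $\varphi$ from Lemma \ref{lem:zolotarev}, and let $\Phi$ be its folding map. Let $F$ be a real equation of $C$. By Lemma \ref{lem:degree}, $F\circ\Phi$ is a real form of degree $em$. We examine it near a zero $p=\{s,t\}$. Write $u=\varphi(s)$, $v=\varphi(t)$ and $q=\{u,v\}\in C$. There are four cases.
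\begin{enumerate}
\item[Case 1.] $u\ne v$, and neither $s$ nor $t$ is critical. Away from $Q$ the two roots are local coordinates on $\CP^2$. Hence $\Phi$ is a local isomorphism at $p$.

\item[Case 2.] $u\ne v$, and one of $s,t$, say $s$, is critical. Then $u\in B$. By Fact 2, $v\notin B$, so $t$ is not critical. By Lemma \ref{lem:zolotarev}(i), $\Phi$ has the local form $(\xi,\eta)\mapsto(\xi,\eta^2)$, with branch curve $L_u$.

\item[Case 3.] $s=t$. Then $u=v\notin B$ by Fact 2. Thus $\varphi$ is a local isomorphism at $s$, and $\Phi$ is a local isomorphism at $p$.

\item[Case 4.] $u=v$ and $s\ne t$. Again $u\notin B$. Fix a local coordinate on $\CP^1$ centered at $u$. Its pullbacks by $\varphi$ near $s$ and near $t$ give local coordinates $u_1,u_2$ at $p$. The sum and the squared difference of the roots are local coordinates at $q$. With $\xi=u_1+u_2$ and $\eta=u_1-u_2$, the map $\Phi$ takes the form $(\xi,\eta)\mapsto(\xi,\eta^2)$, with branch curve $Q$.
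\end{enumerate}

In Cases 1 and 3, the germ defined by $F\circ\Phi$ at $p$ is isomorphic to the germ of $C$ at $q$. In Cases 2 and 4, $C$ is smooth at $q$ and meets the branch curve with multiplicity $1$ or $3$, by (A1), (A3) and ($*$). Lemma \ref{lem:fold} then gives a cusp at $p$ if $q$ is a contact point, and a smooth point otherwise. Therefore $F\circ\Phi$ defines a reduced curve whose singular points are all cusps. In particular, this curve is irreducible.

We now count the cusps according to their image $q$.

A cusp of $C$ has two distinct roots outside $B$. It has $m^2$ preimages, all in Case 1, and each of them is a cusp.

A contact point $\{u,u\}\in Q$ has $u\notin B$. The cusps above it are the $\binom m2$ pairs of distinct elements of $\varphi^{-1}(u)$.

A contact point $\{u,v\}$ with $u\in\{0,\infty\}$ has $v\notin B$. There are $r_um$ cusps above it, where $r_u$ is the number of critical points of $\varphi$ over $u$. By Lemma \ref{lem:zolotarev}(iii), $r_0+r_\infty=m-1$.

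These contributions add up to \eqref{eq:count}. For every cusp $\{s,t\}$ just counted, $\varphi(s)$ and $\varphi(t)$ belong to $S$. Fact 1 and Lemma \ref{lem:zolotarev}(ii) show that $s,t\in\RP^1$, so the cusp is real.
\end{proof}

\begin{remark}\label{rem:alcoves}
The three terms of \eqref{eq:count} can be read from an alcove tiling. The function $\wp$ identifies the pairs of points of $I$ with the triangle $A=\{0\le z_1\le z_2\le\omega\}$, a fundamental alcove of type $C_2$. Likewise $\wp_m$ identifies their preimages under $\Phi$ with the dilated triangle $mA$. The latter consists of $m^2$ alcoves. Of its interior walls, $\binom m2$ lie over $Q$ and $m(m-1)$ lie over $L_0\cup L_\infty$.
\end{remark}

\section{An admissible quintic}\label{sec:quintic}

Quintics with five cusps go back to del Pezzo, and real ones appear in \cite{G82}. We need one in special position with respect to $Q$, $L_0$ and $L_\infty$.

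Introduce real homogeneous coordinates $(x:y:z)$ by
$$a=y+x-z,\qquad b=x+z,\qquad c=y-x+z,$$
and put
$$w:=\frac{81}{4}\,ac=\frac{81}{4}\big(y^2-(x-z)^2\big).$$

\begin{definition}\label{def:quintic}
Let $C_5$ be the curve defined by the quintic form
$$F:=zw^2+2x(2x^2-3z^2)\,w+z^3(4z^2-3x^2).$$
\end{definition}

\begin{proposition}\label{prop:quintic}
The curve $C_5$ is admissible of type $(5,2,1)$.
\end{proposition}

\begin{proof}
On the line $z=0$ we have $F=81x^3(y^2-x^2)$. The points $(1:\pm1:0)$ are simple zeros of this form, and $\partial F/\partial z=(81/4)^2$ at $(0,1,0)$. Thus $C_5$ has no singular point with $z=0$.

In the chart $z=1$ we have
$$F=(w+2x^3-3x)^2-4(x^2-1)^3.$$
Let $D$ be the curve with this equation in the $(x,w)$-plane. Using $x$ and $w+2x^3-3x$ as coordinates, we see that $D$ has exactly two singular points. They are cusps and lie over $x=\pm1$. At all other points of $D$, the function $x$ is a local parameter.

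We parametrize $D$ by
$$x=\frac{t+t^{-1}}2,\qquad w=\frac{3t-t^3}{2}\qquad(t\in\C\setminus\{0\}).$$
Indeed, with $s=(t-t^{-1})/2$ we have $x^2-1=s^2$ and $w+2x^3-3x=-2s^3$. For each point of $D$ these two equations have a unique solution $s$, and then $t=x+s$. So the parametrization is bijective. The cusps correspond to $t=\pm1$, and $t$ is a local parameter elsewhere.

Put $Y:=(x-1)^2+\frac4{81}w$. Then $(x,Y)$ is a coordinate system on the $(x,w)$-plane, and the affine part of $C_5$ is the pullback of $D$ under
$$\pi:(x,y)\mapsto(x,Y)=(x,y^2).$$
The function $\Delta=(x+1)^2-\frac4{81}w$ also descends to the $(x,w)$-plane. On $D$ we compute
\begin{align}
Y&=\frac{81(t-1)^4+24t^3-8t^5}{324t^2}=-\frac{(t-3)^3(8t^2-9t+3)}{324t^2},\label{eq:Y}\\
\Delta&=\frac{81(t+1)^4-24t^3+8t^5}{324t^2}=\frac{(t+3)^3(8t^2+9t+3)}{324t^2}.\label{eq:Delta}
\end{align}
The two quadratic factors have discriminant $-15$ and no common root. Table \ref{tab:points} lists the values that we need.

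\begin{table}[htbp]
\centering
{\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $x$ & $w$ & $Y=y^2$ & $\Delta$\\
\hline\hline
$1$ & $1$ & $1$ & $4/81$ & $320/81$\\
\hline
$-1$ & $-1$ & $-1$ & $320/81$ & $4/81$\\
\hline
$3$ & $5/3$ & $-9$ & $0$ & $68/9$\\
\hline
$-3$ & $-5/3$ & $9$ & $68/9$ & $0$\\
\hline
\end{tabular}}
\bigskip
\caption{Four points of the curve $D$.}
\label{tab:points}
\end{table}

We first determine the singular points. The map $\pi$ is a local isomorphism where $Y\ne0$, so the two cusps of $D$ give four cusps of $C_5$. By \eqref{eq:Y}, $D$ meets $\{Y=0\}$ at three smooth points, with multiplicities $3,1,1$. By Lemma \ref{lem:fold}, these give one more cusp and two smooth points. Hence the singular points of $C_5$ are the five real cusps
$$(x,y)=\Big(1,\pm\frac29\Big),\qquad\Big(-1,\pm\frac{8\sqrt5}{9}\Big),\qquad\Big(\frac53,0\Big).$$
By Table \ref{tab:points}, we have $\Delta>0$ and $w\ne0$ at each of them. This proves (A1).

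Next we intersect $C_5$ with $Q$. No zero of \eqref{eq:Delta} is a zero of \eqref{eq:Y}. So each zero of \eqref{eq:Delta} gives two points of $C_5\cap Q$, and its order is their intersection multiplicity. We obtain the two real points
$$(x,y)=\Big(-\frac53,\pm\frac{2\sqrt{17}}3\Big)$$
of multiplicity $3$, and four points of multiplicity $1$. The multiplicities add up to $10$, so there are no other intersection points.

Finally, on each of $L_0$ and $L_\infty$ we have $w=0$, and $(x:z)$ are homogeneous coordinates. The restriction of $F$ to either line is
$$z^3(4z^2-3x^2),$$
which has one real triple zero and two simple zeros. This completes the proof of (A3), with $\sigma=2$ and $\lambda=1$. The three points in (A2) lie on these lines and satisfy $x=\pm z\ne0$. There $F=z^5\ne0$, which proves (A2).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $m\ge1$ there is a real irreducible plane curve of degree $5m$ with exactly $7m^2-2m$ singular points, all of which are real cusps. In particular,
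$$\limsup_{d\to\infty}\frac{\kappa_\R(d)}{d^2}\ge\frac7{25}>\frac14.$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:count} to $C_5$. By Proposition \ref{prop:quintic}, the number \eqref{eq:count} equals
$$5m^2+2\binom m2+m(m-1)=7m^2-2m.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:all}
For every $d\ge10$ there is a real plane curve of degree $d$ with at least $\frac7{25}d^2-5d$ real cusps, whose other singular points are non-real nodes.
\end{corollary}

\begin{proof}
Write $d=5m+2r$ with $m\ge1$ and $0\le r\le4$. Real conics without real points are Zariski dense in the space of conics. Hence we can add $r$ of them to the curve of Theorem \ref{thm:main} so that all new singular points are nodes. These nodes are not real. Since $m\ge(d-8)/5$, the number of cusps is
$$7m^2-2m\ge\frac{7d^2-122d+528}{25}\ge\frac7{25}d^2-5d.\qedhere$$
\end{proof}

\begin{example}\label{ex:small}
\begin{enumerate}[(a)]
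\item For $m=2$ we may take $g_2=-\varepsilon$ with $\varepsilon>0$ small, and $\varphi(s)=\varepsilon s^2/(1-s^2)$. Then
$$\Phi(a:b:c)=\big((a+c)^2-4b^2:\varepsilon(2b^2-ac-c^2):\varepsilon^2c^2\big),$$
and $\Phi^{-1}(C_5)$ is a curve of degree $10$ with $24$ real cusps.
\item In degrees $15$, $20$ and $25$, Theorem \ref{thm:main} gives $57$, $104$ and $165$ real cusps, while \eqref{eq:shustin} gives $46$, $86$ and $138$. Our curves have more than $d^2/4$ real cusps from degree $15$ on.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:final}
\begin{enumerate}[(a)]
\item The expected dimension of the family of curves of degree $5m$ with $7m^2-2m$ cusps is
$$\frac{5m(5m+3)}2-2(7m^2-2m)=\frac{m(23-3m)}2.$$
For $m\ge8$ this is negative, although the family contains a real curve whose cusps are all real.
\item The second arc $J$ is needed for $C_5$. At three of its cusps we have $ac<0$, so one root is positive and the other is negative. A Chebyshev polynomial, composed with a M\"obius transformation taking $[-1,1]$ to $I$, has at most two real preimages over each negative value. It would therefore make most preimages of these three cusps non-real for large $m$.
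\end{enumerate}
\end{remark}

\end{document}
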